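\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{moser}{Twist Theorem}
\newtheorem*{iter}{Iterative Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Boundedness for kicked oscillators]{On the boundedness of solutions of kicked linear oscillators and of the Cohen recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recurrence $x_{n+1}-2\cos\alpha\,x_n+x_{n-1}=g(x_n)$, where $g$ is smooth and behaves like $c/x+d/x^2$ at infinity. Under an explicit non-degeneracy condition, we prove that all its solutions are bounded if and only if $c\neq0$ or $\alpha/\pi$ is irrational. The kick $g$ need not be small, and $\alpha/\pi$ may be a Liouville number. It follows that the one-dimensional beam--beam map has only bounded orbits for every linearly stable tune and every beam strength, and that the conservative Gumowski--Mira map has only bounded orbits exactly when its rotation number at infinity is irrational. We also prove that all solutions of the Cohen recurrence $x_{n+1}+x_{n-1}=\sqrt{1+x_n^2}$ are bounded. The proofs construct normal forms of arbitrary order at large amplitudes, in variables adapted to the thin region where the kick acts.
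\end{abstract}

\maketitle

\section{Introduction}

Littlewood \cite{Li} asked whether periodic forcing can drive a nonlinear oscillator to arbitrarily large amplitudes. Morris \cite{Mor} showed that it cannot for $\ddot x+2x^3=p(t)$, and Dieckerhoff and Zehnder \cite{DZ} extended this to polynomial forces with periodic coefficients. In those equations the frequency grows with the amplitude, and Moser's twist theorem \cite{Mos} supplies invariant curves near infinity. The problem is more delicate when the twist fades at infinity. Asymptotically linear forces were treated by Ortega \cite{Or}, Liu \cite{Liu}, and Wang, Piao and Wang \cite{WPW}, among others, and the force $\operatorname{sign}(x)$ by M-Seara, Silva and Villanueva \cite{MSV}.

This paper addresses the same question for a linear oscillator that receives one nonlinear kick per period. Its positions at the kicks satisfy
\begin{equation}\label{rec}
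x_{n+1}-2\cos\alpha\,x_n+x_{n-1}=g(x_n),\qquad 0<\alpha<\pi .
\end{equation}
For $g=0$ the dynamics is a rotation. We are interested in kicks that decay at infinity, of which there are two classical examples. The first is the \emph{beam--beam map}, which models a particle crossing a round Gaussian bunch once per turn of a collider \cite{Iz,DEV,HP}:
\begin{equation}\label{bb}
g(x)=\zeta\,\frac{1-e^{-x^2/2}}{x},\qquad \zeta\in\R .
\end{equation}
The second is the conservative \emph{Gumowski--Mira map} \cite{GM},
\begin{equation}\label{gm}
x_{n+1}+x_{n-1}=2\mu x_n+4(1-\mu)\frac{x_n^2}{1+x_n^2},\qquad -1<\mu<1,
\end{equation}
which takes the form \eqref{rec} after a translation. We also study the \emph{Cohen recurrence}
\begin{equation}\label{cohen}
x_{n+1}+x_{n-1}=\sqrt{1+x_n^2}.
\end{equation}
At infinity it approaches Brown's recurrence $x_{n+1}+x_{n-1}=|x_n|$, all of whose solutions have period nine \cite{Br}.

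For special kicks, such as those of McMillan \cite{McM}, a first integral decides the question. Otherwise, what is known about \eqref{rec} is mostly numerical \cite{GM,Iz} or perturbative. Dumas, Ellison and Vogt \cite{DEV} proved averaging theorems for weak kicks, on and off resonance, which hold on long but finite time intervals. The first order invariant used in accelerator physics diverges at the resonances \cite{HP}. As for \eqref{cohen}, Rychlik and Torgerson \cite{RT} reported that the plane appears numerically to be filled by invariant curves, and proved that there is no algebraic first integral. Cima, Gasull and Ma\~nosa \cite{CGM} proved that it is not smoothly integrable near its fixed point. We know of no previous proof of the boundedness of all solutions for any of \eqref{bb}, \eqref{gm} and \eqref{cohen}.

Our main result, Theorem A, decides the question for \eqref{rec} for every $\alpha$ and every non-degenerate kick with an expansion $c/x+d/x^2+\cdots$. Theorem B gives boundedness for \eqref{cohen}.

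The usual approach would be to write the map in polar coordinates and apply a small twist theorem. At radius $R$, however, the kick has size one on an angular window of width $1/R$. Its $j$-th angular derivative is therefore of order $R^j$, whereas the frequency changes by $O(R^{-2})$ between the radii $R$ and $2R$. For differential equations, such growth is usually avoided by exchanging the roles of angle and time. Here that does not help, since the forcing is impulsive. Moreover, all the available frequencies lie within $O(R^{-2})$ of $\alpha$, on which we make no arithmetic assumption.

Our method for irrational $\alpha/\pi$ rests on two observations. First, the kick at radius $R$ has essentially no harmonics beyond order $R$. We can choose $R$ from the continued fraction of $\alpha/2\pi$ so that the sum of the inverse small divisors up to that order is little more than $R$. Second, the gradient of the perturbation has \emph{angular mean} of size about $1/R$, although its supremum is of order one. We therefore measure Hamiltonians in $L^1$ and generating functions in $L^\infty$, and each normal form step gains a power of $R$. For rational $\alpha/\pi$, and for \eqref{cohen}, an iterate of the map is close to an autonomous flow. The period of this flow tends to infinity with the amplitude, and this forces a twist.

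Several ingredients are known. The normal form steps are standard Lie transforms, and the interpolation of a near-identity map by a flow goes back to Neishtadt \cite{Ne} and Benettin and Giorgilli \cite{BG}. Scales tied to a continued fraction are familiar from KAM theory with Liouville frequencies \cite{AFK}. As in \cite{MSV}, we localize at a large action, rescale, and reduce the frequency modulo $2\pi$, so that a single invariant curve theorem serves at all amplitudes.

\begin{remark}
We do not treat degenerate kicks (in the sense of Section~\ref{main}) when $\alpha/\pi$ is irrational, nor kicks that decay more slowly than $1/|x|$.
\end{remark}

The paper is organized as follows. Section~\ref{main} states the results and reduces them to five propositions. Section~\ref{stwist} contains the form of the twist theorem that we use. Section~\ref{sirr} treats irrational frequencies. Section~\ref{sslow} gives a boundedness criterion for maps that rotate slowly at infinity, which is applied to rational frequencies in Section~\ref{srat} and to the Cohen recurrence in Section~\ref{scohen}.

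\section{Main results}\label{main}

A smooth function $\sigma$ on $\R$ is a \emph{symbol of order $-k$} if $|\sigma^{(j)}(x)|\le C_j(1+|x|)^{-k-j}$ for all $j\ge0$. We assume throughout that $g\in C^\infty(\R)$ and that
\begin{equation}\label{hyp}
g(x)=\frac cx+\frac d{x^2}+g_3(x)\quad\text{for }|x|\ge1,
\end{equation}
where $g_3$ is a symbol of order $-3$. If $c=0$, the limit
\[
m=\lim_{s\to\infty}\int_{-s}^s xg(x)\,dx
\]
exists. We call $g$ \emph{non-degenerate} if either $c\ne0$, or $c=0$ and $m\ne0$.

\begin{thmA}
Let $0<\alpha<\pi$ and let $g$ be non-degenerate.
\begin{enumerate}
\item[(i)] If $c\ne0$ or $\alpha/\pi$ is irrational, then every solution $(x_n)_{n\in\Z}$ of \eqref{rec} is bounded. The bound is uniform on bounded sets of initial conditions.
\item[(ii)] If $c=0$ and $\alpha/\pi$ is rational, then $\liminf_{n\to+\infty}(|x_n|+|x_{n-1}|)/n>0$ on an open set of initial conditions of infinite area.
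\end{enumerate}
\end{thmA}

\begin{thmB}
Every solution of \eqref{cohen} is bounded, uniformly on bounded sets of initial conditions.
\end{thmB}

If $f$ is a rational function without real poles and $f(x)/x\to2\cos\alpha$, a translation brings $x_{n+1}+x_{n-1}=f(x_n)$ to the form \eqref{rec}, \eqref{hyp}. For \eqref{gm}, replacing $x$ by $x+2$ gives
\[
\cos\alpha=\mu,\qquad g(x)=-\frac{4(1-\mu)}{1+(x+2)^2},\qquad c=0,\qquad m=8\pi(1-\mu).
\]
For \eqref{bb} we have $c=\zeta$, and the case $\zeta=0$ is trivial. Theorem A therefore has the following consequence.

\begin{corollary}
All orbits of the beam--beam map are bounded, for every $\alpha\in(0,\pi)$ and every $\zeta\in\R$. All solutions of \eqref{gm} are bounded if and only if $(\arccos\mu)/\pi$ is irrational.
\end{corollary}

In the rest of this section we derive the theorems from a sequence of propositions, whose proofs occupy the later sections.

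Let $\T=\R/2\pi\Z$. We write $z=(x,y)=(r\cos\theta,-r\sin\theta)$ and $I=r^2/2$, and we denote the mean over $\theta$ by $\ave{\cdot}$. Hamilton's equations are $\dot x=H_y$, $\dot y=-H_x$, or equivalently $\dot\theta=H_I$, $\dot I=-H_\theta$. The Poisson bracket is $\{f,h\}=f_\theta h_I-f_Ih_\theta$. Time dependent functions are defined for $t\in[0,1]$ and extended periodically. They are smooth in the phase variables and may have finitely many jumps in $t$. All estimates are uniform in $t$.

Let $\cR$ be the rotation $\theta\mapsto\theta+\alpha$, and put
\[
\cK(x,y)=\Big(x,\,y+\frac{g(x)}{\sin\alpha}\Big),\qquad T=\cR\circ\cK .
\]
With $y_n=(x_n\cos\alpha-x_{n-1})/\sin\alpha$, the recurrence \eqref{rec} becomes $(x_{n+1},y_{n+1})=T(x_n,y_n)$. The kick $\cK$ is the time-one map of a Hamiltonian $V(x)$ with $V'=-g/\sin\alpha$. We set
\[
u(x)=xV'(x),\qquad \gamma=-c/\sin\alpha .
\]
Both $V'$ and $u-\gamma$ are symbols of order $-1$.

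A \emph{barrier} for an area-preserving diffeomorphism $F$ of the plane is a Jordan curve that is invariant under some iterate $F^n$, $n\ge1$. If $D$ is the region that it encloses, then $D\cup F(D)\cup\dots\cup F^{n-1}(D)$ is bounded and invariant. To prove boundedness it is thus enough to find a barrier around every disc. The barriers come from the following result \cite{Mos}.

\begin{moser}
There are $\ell\ge2$ and $\varepsilon_0>0$ with the following property. Let a smooth map $\T\times[0,1]\to\T\times\R$ be $\varepsilon_0$-close in $C^\ell$ to $(\varphi,v)\mapsto(\varphi+v,v)$, and suppose that every graph of a continuous function $\T\to[0,1]$ meets its image. Then one such graph is invariant.
\end{moser}

We apply it to systems on $\T\times[-1,1]$ of the form
\begin{equation}\label{sys}
\dot\varphi=\Omega(Y)+h_1(\varphi,Y,t),\qquad \dot Y=h_2(\varphi,Y,t).
\end{equation}
We say that \eqref{sys} \emph{represents $F$} on an annulus $A\subset\R^2$ if some diffeomorphism $\T\times[-1,1]\to A$ conjugates the time-one map of \eqref{sys}, wherever it is defined, to $F$.

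\begin{proposition}\label{ptwist}
For every $K\ge1$ there are $N$ and $\lambda_0$ such that the following holds. Let \eqref{sys} represent an area-preserving diffeomorphism $F$ of the plane on an annulus $A$. Suppose that, for some $\lambda\ge\lambda_0$,
\begin{equation}\label{poly}
|\Omega'|\ge\lambda^{-K},\qquad \|\Omega'\|_{C^\ell}\le\lambda^K,\qquad \|h_1\|_{C^\ell}+\|h_2\|_{C^\ell}\le\lambda^{-N}.
\end{equation}
Then $F$ has a barrier that is an essential curve of $A$.
\end{proposition}

The next proposition, proved in Section~\ref{sirr}, is the central step.

\begin{proposition}\label{pirr}
Let $\alpha/\pi$ be irrational and let $g$ be non-degenerate. For every $N$ there are arbitrarily large $R$ such that $T$ is represented, on an annulus surrounding the disc $r\le R/2$, by a system \eqref{sys} that satisfies \eqref{poly} with $\lambda=R$ and $K=4$.
\end{proposition}

Near the circle $r=R$ we use the scaled variables
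\begin{equation}\label{XY}
X=R\theta,\qquad Y=\frac{I-R^2/2}{RL},\qquad |Y|\le2,
\end{equation}
where the radial scale $L\le R/8$ depends on the case at hand. In these variables
\begin{equation}\label{br}
\dot X=L^{-1}H_Y,\qquad \dot Y=-L^{-1}H_X,\qquad \{f,h\}=L^{-1}(f_Xh_Y-f_Yh_X).
\end{equation}
Let $\kappa\in\{0,1\}$, $j\ge0$ and $L=R^\kappa/8$. A function defined near infinity belongs to $\cC^\kappa_j$ if each of its derivatives of positive order in $(X,Y)$ is $O(LR^{-1-j})$ as $R\to\infty$.

We call an area-preserving diffeomorphism $F$ of the plane \emph{slowly rotating} if the following two conditions hold near infinity.
\begin{itemize}
\item[\textbf{(H1)}] $F$ is the time-one map of a Hamiltonian $H\in\cC^\kappa_0$, for some $\kappa\in\{0,1\}$.
\item[\textbf{(H2)}] There is a vector field $W$ such that $W(z)-z$ and all its derivatives are bounded, $\operatorname{div}W\ge1$, and the derivative of $\bar H=\int_0^1H\,dt$ along $W$ satisfies $2c_1\le|W\bar H|\le c_2/2$ for some $c_1,c_2>0$.
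\end{itemize}

\begin{proposition}\label{pslow}
A slowly rotating map has a barrier around every disc.
\end{proposition}

\begin{proposition}\label{prat}
Let $\alpha=2\pi p/q$ with $p,q$ coprime. If $c\neq0$, then $T^q$ is slowly rotating. If $c=0$ and $g$ is not even, then there is an open half-strip on which $\liminf_{n\to+\infty}|T^nz|/n>0$.
\end{proposition}

\begin{proposition}\label{pcohen}
Let $G(x,y)=(\sqrt{1+x^2}-y,\,x)$. Then $G^9$ is slowly rotating.
\end{proposition}

We can now conclude. If $\alpha/\pi$ is irrational, take the $N$ given by Proposition~\ref{ptwist} for $K=4$ and apply Proposition~\ref{pirr}. This gives a barrier around every disc. If $\alpha/\pi$ is rational and $c\ne0$, the same conclusion follows from Propositions~\ref{pslow} and~\ref{prat}. This proves part (i) of Theorem A. An even kick has $m=0$, so part (ii) follows from the second statement of Proposition~\ref{prat}. Finally, \eqref{cohen} reads $(x_{n+1},x_n)=G(x_n,x_{n-1})$, so Theorem B follows from Propositions~\ref{pslow} and~\ref{pcohen}.

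\section{A twist theorem with polynomial thresholds: Proof of Proposition~\ref{ptwist}}\label{stwist}

Let $n=\lceil5\lambda^K\rceil$. The function $n\Omega$ is monotone, and its range has length at least $10>2\pi+3$. Hence there is $k\in\Z$ such that
\[
v=n\Omega(Y)-2\pi k
\]
takes every value in $[-1,2]$. We use $v$ as a coordinate on this part of the annulus. By \eqref{poly}, the derivatives of $v(Y)$ and of $Y(v)$ up to order $\ell+1$ are bounded by a power of $\lambda$ that depends only on $K$ and $\ell$.

Put $\psi=\varphi-2\pi kt/n$ and $s=t/n$. Then \eqref{sys} becomes
\[
\frac{d\psi}{ds}=v+nh_1,\qquad \frac{dv}{ds}=n^2\Omega'h_2 .
\]
As functions of $(\psi,v)$, the terms $nh_1$ and $n^2\Omega'h_2$ have $C^\ell$ norm at most $\lambda^{K'-N}$ for large $\lambda$, where $K'$ depends only on $K$ and $\ell$. Take $N>K'$. For large $\lambda$, the solutions starting in $\T\times[0,1]$ remain in $\T\times[-1,2]$ for $0\le s\le1$. By Gronwall's inequality, the map from $s=0$ to $s=1$ is $\varepsilon_0$-close in $C^\ell$ to $(\psi,v)\mapsto(\psi+v,v)$. Since $\psi\equiv\varphi$ modulo $2\pi$ at $s=0$ and at $s=1$, this map is $F^n$ in the coordinates $(\varphi,v)$.

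A graph and its image correspond to two essential Jordan curves of $A$ that enclose the same area. If they were disjoint, one would lie strictly inside the other, which is impossible. The Twist Theorem therefore gives an essential curve invariant under $F^n$. \qed

\section{The localized map for irrational frequencies: Proof of Proposition~\ref{pirr}}\label{sirr}

\step{Choice of the amplitude.}
We write $a\asymp b$ when $a/b$ lies between two positive constants, and $\|\cdot\|$ for the distance to $\Z$.

\begin{lemma}\label{larith}
There are arbitrarily large $R$ for which one can find $\omega\in\R$ and an integer $q\asymp R^{9/8}$ such that
\begin{equation}\label{div}
\omega=\alpha+\frac{\gamma}{R^2},\qquad \sum_{0<|k|<q}\frac1{|e^{ik\omega}-1|}=O(q\log q).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to have $\|k\omega/2\pi\|\ge1/(2q)$ for $0<k<q$. Indeed, the points $k\omega/2\pi$, $0\le k<q$, are then $1/(2q)$-separated modulo one, and the sum is bounded by a multiple of $\sum_{j\le q}q/j$.

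Let $p_0/q_0$ be a convergent of $\alpha/2\pi$ with $q_0$ large. If $\gamma=0$, take $\omega=\alpha$, $q=q_0$ and $R=q^{8/9}$. The required inequality is then the best approximation property of convergents.

Let $\gamma\ne0$. Choose a prime $b\in[q_0^{1/8},2q_0^{1/8}]$ and consider the integer solutions $(p,q)$ of
\[
pq_0-p_0q=b\operatorname{sign}\gamma .
\]
They form a progression with difference $(p_0,q_0)$, and $\gcd(p,q)$ divides $b$. Two consecutive solutions cannot both be divisible by $b$, because $p_0$ and $q_0$ are coprime. So, once $b\geq24$, there is a coprime solution with $bq_0/4\le q\le bq_0/3$. For this solution,
\[
\Big(\frac pq-\frac{p_0}{q_0}\Big)\operatorname{sign}\gamma=\frac{b}{qq_0}\in\Big[\frac3{q_0^2},\frac4{q_0^2}\Big].
\]
Put $\omega=2\pi p/q$. Since $|\alpha/2\pi-p_0/q_0|<q_0^{-2}$, we have $(\omega-\alpha)/\gamma\asymp q_0^{-2}$. The first identity in \eqref{div} thus defines a radius $R\asymp q_0$, and $q\asymp R^{9/8}$. Finally, $\|kp/q\|\ge1/q$ for $0<k<q$.
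\end{proof}

From now on $R$ tends to infinity along the values given by Lemma~\ref{larith}. We use the variables \eqref{XY} with
\[
L=R^{1/2}\quad\text{if }c\ne0,\qquad L=R/8\quad\text{if }c=0 .
\]
The symbol $\partial^\beta$ denotes a derivative in $(X,Y)$. Implied constants may depend on $\beta$ and on the number of steps performed, but not on $R$.

\step{The size of the perturbation.}
Composing the flow of $V$ with the flow of $\alpha I$ shows that $T$ is the time-one map of
\[
\alpha I+V(\xi)=\omega I+f,\qquad \xi=r\cos(\theta-\alpha t),\qquad f=V(\xi)-\frac{\gamma}{R^2}I,\qquad 0\le t\le1 .
\]
For $j\ge0$ we introduce two classes of functions depending on $R$. They are defined by the following estimates, required for every $|\beta|\ge1$:
\[
\begin{aligned}
P\in\cA_j&\quad\text{if}\quad \sup_{Y,t}\,\ave{|\partial^\beta P|}=O(R^{-1-j/4}\log R),\\
\chi\in\cB_j&\quad\text{if}\quad \sup|\partial^\beta\chi|=O(LR^{-(j+1)/4}).
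\end{aligned}
\]
By \eqref{br} and the Leibniz rule,
\begin{equation}\label{AB}
\{\cA_i,\cB_j\}\subset\cA_{i+j+1}.
\end{equation}

\begin{lemma}\label{lsize}
We have $f\in\cA_0$. Moreover, $M(I)=\ave{V(\xi)}$ satisfies $|\partial_Y^2M|\asymp1/R$.
\end{lemma}

\begin{proof}
The functions $b_1=-(r/R)\sin(\theta-\alpha t)$ and $b_2=RL/r^2$ are bounded, together with all their derivatives in $(X,Y)$. We have
\begin{equation}\label{dxi}
\partial_X\xi=b_1,\qquad \partial_Y\xi=b_2\,\xi .
\end{equation}
Consider finite sums of products $b\,\sigma(\xi)$, where $b$ and all its derivatives are bounded and $\sigma$ is a symbol of order $-1$. By \eqref{dxi}, this class is stable under $\partial_X$ and $\partial_Y$. Its elements are $O((1+|\xi|)^{-1})$, so their absolute values have mean $O(R^{-1}\log R)$. Since $r^2=R^2+2RLY$,
\[
\partial_Xf=b_1V'(\xi),\qquad \partial_Yf=b_2\,(u(\xi)-\gamma)-\frac{2\gamma L^2Y}{r^2}.
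\]
The last term vanishes if $c=0$. If $c\neq0$, it is $O(1/R)$ with all its derivatives, because $L^2=R$. The other two terms belong to the class just described. Hence $f\in\cA_0$.

Differentiating $M$ twice gives
\[
M''(I)=r^{-4}\ave{\xi u'(\xi)-2u(\xi)}.
\]
If $c\ne0$, the mean tends to $-2\gamma$. Thus $|\partial_Y^2M|\asymp(RL)^2R^{-4}=1/R$.

If $c=0$, only the even part $u_0$ of $u$ contributes to the mean. By \eqref{hyp}, $u_0$ is a symbol of order $-2$, and its integral is $-m/\sin\alpha$. So $\sigma=xu_0'-2u_0$ is $O(x^{-2})$ and has integral $3m/\sin\alpha$. Splitting the next integral at $|x|=r/2$ and using dominated convergence, we obtain
\[
\ave{\sigma(\xi)}=\frac1\pi\int_{-r}^r\frac{\sigma(x)\,dx}{\sqrt{r^2-x^2}}=\frac{3m+o(1)}{\pi r\sin\alpha}.
\]
Thus $|\partial_Y^2M|\asymp(RL)^2R^{-5}\asymp1/R$.
\end{proof}

\step{The normal form.}
We recall the effect of a Lie transform on $H=\omega I+Z+P$. Let $\chi$ be continuous and piecewise $C^1$ in $t$, with $\chi|_{t=0}=\chi|_{t=1}$. Let $\Phi^s$ be its Hamiltonian flow at frozen $t$. The change of variables $\Phi^1$ is the same at $t=0$ and $t=1$, so it conjugates the time-one maps. It takes $H$ to $H\circ\Phi^1-\int_0^1\partial_t\chi\circ\Phi^s\,ds$. With $P^\flat=\partial_t\chi+\omega\partial_\theta\chi$, the new Hamiltonian equals
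\begin{equation}\label{lie}
\omega I+Z+P-P^\flat+\int_0^1\{Z+P-(1-s)P^\flat,\chi\}\circ\Phi^s\,ds .
\end{equation}

\begin{iter}
Let $Z=Z(I)\in\cA_0$ and $P\in\cA_j$ on $|Y|\le\rho$, where $1<\rho\le2$. Put $\bar P=\int_0^1\ave P\,dt$. For every $\rho'\in(1,\rho)$ and all large $R$, there is a time periodic symplectic change of variables on $|Y|\le\rho'$, equal to the identity up to $O(R^{-1/4})$ in $(X,Y)$, that takes $\omega I+Z+P$ to
\[
\omega I+(Z+\bar P)+P_+,\qquad P_+\in\cA_{j+1}.
\]
\end{iter}

\begin{proof}
Write $P=\sum_kP_k(Y,t)e^{ik\theta}$, and let $P^>$ be the sum over $|k|\ge q$. For $k\neq0$ and every $\nu\geq2$, integration by parts bounds the $k$-th Fourier coefficient of $\partial^\beta P$ by $(R/|k|)^\nu\ave{|\partial_X^\nu\partial^\beta P|}$. Hence
\[
\sup|\partial^\beta P^>|=O\big(q(R/q)^\nu\big)=O(R^{(9-\nu)/8}).
\]
It follows that $P^>$ belongs to every $\cA_i$.

We solve $\partial_t\chi+\omega\partial_\theta\chi=P^\flat$, where $P^\flat=P-\bar P-P^>\in\cA_j$. The solution is $\chi=\sum_{|k|<q}\chi_ke^{ik\theta}$, with $\chi_0=\int_0^t(P_0-\bar P)\,ds$ and, for $k\neq0$,
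\[
\chi_k(t)=e^{-ik\omega t}\left(\frac{1}{e^{ik\omega}-1}\int_0^1e^{ik\omega s}P_k\,ds+\int_0^te^{ik\omega s}P_k\,ds\right).
\]
It satisfies $\chi|_{t=0}=\chi|_{t=1}$. These formulas commute with $\partial^\beta$, and every Fourier coefficient of $\partial^\beta P$ is at most $\ave{|\partial^\beta P|}$ in modulus. Therefore \eqref{div} gives
\[
\sup|\partial^\beta\chi|=O(q\log q)\,\sup_{Y,t}\,\ave{|\partial^\beta P|}=O(R^{1/8-j/4}\log^2R).
\]
Since $L\ge R^{1/2}$, we conclude that $\chi\in\cB_j$.

By \eqref{br}, the vector field of $\chi$ is $O(R^{-1/4})$ with all its derivatives in $(X,Y)$. The same then holds for $\Phi^s-\mathrm{id}$, $0\le s\le1$, and $\Phi^s$ maps $|Y|\le\rho'$ into $|Y|\le\rho$.

We claim that composition with $\Phi^s$ preserves $\cA_i$. On any $Y$-interval of length at least one,
\[
\sup_Y\,\ave{|h|}\le\int\big(\ave{|h|}+\ave{|\partial_Yh|}\big)\,dY .
\]
So $\cA_i$ does not change if, in its definition, the supremum over $Y$ is replaced by the integral over $Y$. With that definition, the claim follows from the chain rule and the fact that $\Phi^s$ preserves area.

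By \eqref{AB} and the claim, the integral in \eqref{lie} belongs to $\cA_{j+1}$. Its sum with $P^>$ is $P_+$.
\end{proof}

\step{End of the proof.}
We start from $Z=0$ and $P=f$ on $|Y|\le2$, and apply the Iterative Lemma $J=4(N+\ell+1)$ times. On $|Y|\le1$ we obtain $\omega I+Z(I)+P$, with
\[
P\in\cA_J,\qquad Z-\big(M-\gamma R^{-2}I\big)\in\cA_1 .
\]
By Lemma~\ref{lsize}, $|\partial_Y^2Z|\asymp1/R$. The equations of motion have the form \eqref{sys}, with $\varphi=\theta$ and
\[
\Omega=\omega+\frac{\partial_YZ}{RL},\qquad h_1=\frac{\partial_YP}{RL},\qquad h_2=-\frac{\partial_XP}{L}.
\]
Hence $|\Omega'|\asymp R^{-2}L^{-1}$ and $\|\Omega'\|_{C^\ell}=o(1)$, so the first two bounds in \eqref{poly} hold with $K=4$. Moreover,
\[
\sup|\partial^\beta P|\le\sup_{Y,t}\big(\ave{|\partial^\beta P|}+2\pi R\,\ave{|\partial_X\partial^\beta P|}\big)=O(R^{-J/4}\log R).
\]
Since $\partial_\theta=R\,\partial_X$, the $C^\ell$ norms of $h_1$ and $h_2$ in $(\theta,Y)$ are $O(R^{-N-1}\log R)$. This gives the third bound. In the original plane, the annulus $|Y|\le1$ is an essential subannulus of $\{|r^2-R^2|\le4RL\}$, so it surrounds the disc $r\le R/2$. \qed

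\section{Slowly rotating maps: Proof of Proposition~\ref{pslow}}\label{sslow}

We fix $\kappa$ and write $\cC_j=\cC_j^\kappa$. Let $J$ be a large integer, to be chosen at the end.

\step{Averaging.}
By \eqref{br}, $\{\cC_i,\cC_j\}\subset\cC_{i+j+1}$. If $\chi\in\cC_0$, its flow differs from the identity by $O(1/R)$, with all derivatives, in the variables \eqref{XY}. So composition with this flow preserves each $\cC_j$.

Given an autonomous $Z\in\cC_0$ and $P\in\cC_j$, apply \eqref{lie} with
\[
\omega=0,\qquad \bar P=\int_0^1P\,dt,\qquad \chi=\int_0^t(P-\bar P)\,ds .
\]
This replaces $Z$ by $Z+\bar P$, and $P$ by an element of $\cC_{j+1}$. We start from $Z=0$ and $P=H$. After $J$ steps, $F$ is conjugate near infinity to the time-one map of $Z+P$, where
\[
Z-\bar H\in\cC_1,\qquad P\in\cC_J,
\]
and $Z$ is autonomous. The conjugacy moves points by a bounded distance.

In Cartesian coordinates, the derivatives of positive order of $Z$ are bounded, and those of $P$ are $O(r^{-J})$. If $h\in\cC_1$, both $r\partial_rh$ and $\nabla h$ are $O(1/r)$, and hence so is $Wh$. Let $E=\pm Z$, with the sign of $W\bar H$. By (H2), there is a large $r_0$ such that
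\[
c_1\le WE\le c_2\qquad\text{for }r\ge r_0 .
\]

\step{Energy and angle.}
Let $\Psi(s,\vartheta)$ be the point reached at time $s\geq0$ by the flow of $W$, starting from the point of the circle $r=r_0$ with angle $\vartheta$. Along this flow, $\dot r=r+O(1)$. So, for $r_0$ large, $\Psi$ is a diffeomorphism of $[0,\infty)\times\T$ onto $\{r\ge r_0\}$, and $r\asymp e^s$. Since $\operatorname{div}W\ge1$, its Jacobian is at least a constant times $e^s$ in modulus.

We have $c_1\le\partial_sE\le c_2$. Hence $(E,\vartheta)$ are coordinates for large $E$, and
\begin{equation}\label{sE}
E/c_2-O(1)\le s\le E/c_1+O(1).
\end{equation}
The area element is $\varrho(E,\vartheta)\,dE\,d\vartheta$, where $\varrho$ is at least a constant times $e^{E/c_2}$. The flow of $Z$ is $\dot E=0$, $\dot\vartheta=\pm1/\varrho$. We define
\[
\tau(E)=\int_0^{2\pi}\varrho\,d\vartheta,\qquad \varphi=\frac{2\pi}{\tau(E)}\int_0^\vartheta\varrho\,d\vartheta' .
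\]
In the coordinates $(\varphi,E)$, this flow is $\dot\varphi=\pm2\pi/\tau(E)$, $\dot E=0$.

The derivatives of $W$ are bounded. By Gronwall's inequality, the derivatives of $\Psi$ of order $k$ are $O(e^{C_ks})$, where $C_k$ depends only on $W$. All the subsequent objects are obtained from $\Psi$ and $Z$ by products, compositions, integrations in $\vartheta$, and inversions. The denominators and Jacobians involved are bounded below by fixed powers of $e^{-E}$. In view of \eqref{sE}, there is therefore $K_0\geq1$, \emph{independent of $J$}, with the following property. For large $E$, the function $\tau$, the map $(\varphi,E)\mapsto z$, its inverse, and their derivatives up to order $\ell+1$, are all bounded by $e^{K_0E}$. Only the meaning of ``large'' depends on $J$.

\step{The twist.}
The period $\tau$ grows at least exponentially, so $\tau'(E_n)\ge2$ along some sequence $E_n\to\infty$. Put $\lambda=e^{E_n}$ and $Y=\lambda^{2K_0}(E-E_n)$. For large $n$, the bound on $\tau''$ gives $\tau'\ge1$ on $|Y|\le1$.

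In the coordinates $(\varphi,Y)$, the system with Hamiltonian $Z+P$ has the form \eqref{sys}, with $\Omega=\pm2\pi/\tau$. For large $n$,
\[
|\Omega'|=2\pi\tau'\tau^{-2}\lambda^{-2K_0}\ge\lambda^{-5K_0}.
\]
The preceding bounds also give
\[
\|\Omega'\|_{C^\ell}\le\lambda^K,\qquad \|h_1\|_{C^\ell}+\|h_2\|_{C^\ell}\le\lambda^{K-J/c_2},
\]
for some $K\ge5K_0$ independent of $J$. Let $N$ correspond to $K$ in Proposition~\ref{ptwist}, and choose $J\ge c_2(N+K)$. For every large $n$ we obtain a barrier, and these barriers surround arbitrarily large discs. \qed

\section{Rational frequencies: Proof of Proposition~\ref{prat}}\label{srat}

Since $0<\alpha<\pi$, we have $q\ge3$. Put $\xi_j=r\cos(\theta+j\alpha)$, which is a linear function of $z$. As $\cR^q=\mathrm{id}$,
\[
T^q=\cK_{q-1}\circ\dots\circ\cK_0,\qquad \cK_j=\cR^{-j}\circ\cK\circ\cR^j,
\]
and $\cK_j$ is the time-one map of $V(\xi_j)$. Let $q'=q$ if $q$ is odd and $q'=q/2$ if $q$ is even. The equations $\xi_j=0$ define exactly $q'\ge2$ different lines, which are obtained for $0\le j<q'$.

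\step{The case $c\neq0$.}
The map $T^q$ is the time-one map of the Hamiltonian $H$ that equals $qV(\xi_j)$ for $j/q\le t<(j+1)/q$. Take $L=R/8$. As in \eqref{dxi},
\[
\partial_XV(\xi_j)=b_1V'(\xi_j),\qquad \partial_YV(\xi_j)=b_2\gamma+b_2\,(u(\xi_j)-\gamma),
\]
where $b_1$ and $b_2$ are bounded with all their derivatives. The argument of Lemma~\ref{lsize} shows that both expressions are bounded with all their derivatives. Thus $H\in\cC_0^1$, and (H1) holds with $\bar H=\sum_{j=0}^{q-1}V(\xi_j)$.

Choose $x_*$ such that $1/2\le u(x)/\gamma\le3/2$ for $|x|\ge x_*$. Let $\eta$ be a smooth, even, compactly supported function that equals one on $[-x_*,x_*]$ and is non-increasing on $[0,\infty)$. We define
\[
W(z)=z-\sum_{j=0}^{q'-1}\eta(\xi_j)\,\xi_j\,\nabla\xi_j .
\]
Then $W(z)-z$ is bounded with all its derivatives. For large $r$, at most one term of the sum is non-zero. Since $(x\eta)'\le1$, it follows that $\operatorname{div}W\ge1$.

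Suppose that the $j$-th term is non-zero. If $\xi_i=\pm\xi_j$, then $W\xi_i=(1-\eta(\xi_i))\xi_i$. For the other indices, $|\xi_i|\asymp r$ and $W\xi_i=\xi_i+O(1)$. If no term is non-zero, then $W=z$. In all cases,
\[
\frac{W\bar H}{\gamma}=\sum_{i=0}^{q-1}(1-\eta(\xi_i))\frac{u(\xi_i)}{\gamma}+O(1/r).
\]
Every summand lies in $[0,3/2]$. Because $q'\ge2$, at least one of them is at least $1/2$. This proves (H2).

\step{The case $c=0$.}
Let $x$ range over a bounded interval and let $|y|$ be large. Each $\cK_j$ moves points by a bounded amount. If $\xi_j\ne\pm x$, then $|\xi_j|\asymp|y|$, so $\cK_j$ moves points by only $O(y^{-2})$. The remaining factors are $\cK_0=\cK$ and, when $q$ is even, $\cK_{q/2}(x,y)=(x,\,y-g(-x)/\sin\alpha)$. Consequently,
\[
T^q(x,y)=(x,\,y+\Lambda(x))+O(y^{-2}),\qquad
\Lambda(x)\sin\alpha=\begin{cases}g(x),&q\text{ odd},\\ g(x)-g(-x),&q\text{ even}.\end{cases}
\]
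Since $g$ is not even, $\Lambda$ does not vanish identically. Suppose that $\Lambda\ge2\delta>0$ on $[a-2\delta,a+2\delta]$. Take $|x|$ with $x\in(a-\delta,a+\delta)$, take $y>y_*$, and let $(\hat x_k,\hat y_k)=T^{qk}(x,y)$. If $y_*$ is large enough, induction on $k$ gives
\[
\hat y_k\ge y_*+\delta k,\qquad |\hat x_k-x|\le C\sum_{i\ge0}(y_*+\delta i)^{-2}<\delta .
\]
If $\Lambda$ takes only non-positive values, the same argument applies with $y\to-\infty$. Since $|Tz|-|z|$ is bounded, linear growth along the multiples of $q$ implies linear growth for all $n$. \qed

\section{The Cohen map: Proof of Proposition~\ref{pcohen}}\label{scohen}

Write $f(x)=\sqrt{1+x^2}=|x|+e(x)$ and $\Delta(z)=G^9(z)-z$, and let $\wedge$ denote the determinant of two vectors. We write $O_*(r^{-1})$ for a function that is $O(r^{-1})$ together with all its Cartesian derivatives. The main task is to prove that
\begin{equation}\label{Delta}
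\Delta=O_*(r^{-1}),\qquad z\wedge\Delta(z)=-\tfrac32+O(r^{-1}).
\end{equation}

\step{Computation in a cone.}
Let $z=(x_0,x_{-1})=(b,-a)$, with $a$ large and $|b|\le3a/4$. Put
\[
e_j=e(x_j),\qquad \delta=f(b-e_1-e_2)-f(b).
\]
Since $f$ is even, \eqref{cohen} gives successively
\[
\begin{aligned}
x_1&=a+f(b), & x_2&=a+f(b)-b+e_1,\\
x_3&=-b+e_1+e_2, & x_4&=-a+b-e_1+\delta,\\
x_5&=a-e_2+e_4-\delta, & x_6&=2a-b+e_1-e_2+e_4+e_5-2\delta,\\
x_7&=a-b+e_1+e_5+e_6-\delta, & x_8&=-a+e_2-e_4+e_6+e_7+\delta,
\end{aligned}
\]
and
\[
x_9=b-e_1-e_2+e_4-e_5-2e_6-e_7+e_8 .
\]
Here we have used that, for $j$ in the set $S=\{1,2,4,5,6,7,8\}$, the numbers $x_j$ have modulus $\asymp a$ and signs $+,+,-,+,+,+,-$. Each sign is read off from the formula for $x_j$ before it is used to compute $x_{j+1}$.

The functions $x_j(a,b)$ have bounded derivatives of positive order, and every derivative of $e$ is $O(1/|x|)$ at infinity. Hence $e_j=O_*(r^{-1})$ for $j\in S$. The same holds for
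\[
\delta=-(e_1+e_2)\int_0^1f'(b-s(e_1+e_2))\,ds .
\]
Thus $\Delta=(x_9-b,\,x_8+a)=O_*(r^{-1})$. The two kicks of size one, at $x_0$ and at $x_3$, have cancelled each other.

Since $bf'(b)=f(b)+O(1)$, we have $b\delta=-f(b)(e_1+e_2)+O(r^{-1})$. Collecting the coefficient of each $e_j$, we find
\[
z\wedge\Delta=b(x_8+a)+a(x_9-b)=-\sum_{j\in S}x_je_j+O(r^{-1}).
\]
Now $xe(x)=\frac12\operatorname{sign}x+O(x^{-2})$, and the seven signs add up to $3$. This proves \eqref{Delta} in the cone.

\step{Extension to all directions.}
Let $B(x,y)=(|x|-y,x)$. The points $w_j=B^j(0,-1)$, $j\in\Z/9\Z$, are
\[
(0,-1),\ (1,0),\ (1,1),\ (0,1),\ (-1,0),\ (1,-1),\ (2,1),\ (1,2),\ (-1,1).
\]
The nine sectors spanned by the pairs $w_j,w_{j+5}$ cover the plane. The map $B$ is linear on each of them and permutes them cyclically, so $B^9=\mathrm{id}$. Every $B$-orbit therefore contains a point $sw_0+tw_5=(t,-s-t)$ with $s,t\ge0$, and also its fourth iterate $(-s,-t)$. One of these two points lies in the cone $|b|\le2a/3$: the first if $t\le2s$, and the second otherwise. Since $G^j-B^j$ is bounded, every large $z$ has an iterate $w=G^jz$, $0\le j\le8$, in the interior of the cone $|b|\le3a/4$. Moreover, $|w|\asymp|z|$.

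The maps $G^{\pm j}$ commute with $G^9$ and have bounded derivatives of positive order. Hence
\[
\Delta(z)=\int_0^1DG^{-j}(w+s\Delta(w))\,\Delta(w)\,ds=O_*(r^{-1}),
\]
and $\Delta(z)=DG^j(z)^{-1}\Delta(w)+O(r^{-2})$. As $xf'(x)-f(x)$ is bounded, we have $DG^j(z)z=w+O(1)$. Using $\det DG^j=1$, we obtain
\[
z\wedge\Delta(z)=\big(DG^j(z)z\big)\wedge\Delta(w)+O(r^{-1})=w\wedge\Delta(w)+O(r^{-1}).
\]
This proves \eqref{Delta} in general.

\step{The interpolating Hamiltonian.}
Write $(x',y')=G^9(x,y)$. By \eqref{Delta}, $(x,y')$ are coordinates near infinity. The form
\[
(y-y')\,dx+(x'-x)\,dy'
\]
is closed. Up to sign, its integral over a large circle is the difference between the areas enclosed by the circle and by its image, which is zero. So it equals $dU$ for a single-valued function $U(x,y')$, and $\nabla U=O_*(r^{-1})$.

For $0\le t\le1$, the relations
\[
x'=x+tU_{y'}(x,y'),\qquad y=y'+tU_x(x,y')
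\]
define, near infinity, an isotopy from the identity to $G^9$. By the Hamilton--Jacobi equation, it is the flow of $H(x',y',t)=U(x,y')$, where $x$ is determined by the first relation. Thus $\nabla H=O_*(r^{-1})$, which implies $H\in\cC_0^0$. This is (H1).

Finally, $\nabla H=\nabla U+O(r^{-2})$, and so $\Delta=(\bar H_y,-\bar H_x)+O(r^{-2})$. By \eqref{Delta},
\[
z\cdot\nabla\bar H=-z\wedge\Delta+O(r^{-1})=\tfrac32+O(r^{-1}).
\]
Hence (H2) holds with $W(z)=z$. \qed

\end{document}
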